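\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GUE}{\mathrm{GUE}}
\newcommand{\GOE}{\mathrm{GOE}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Product limit laws at general shocks in ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) at shocks created by deterministic initial data. For two rarefaction fans starting at distance $2L$, we prove that a tagged particle at the shock has an $F_{\GUE}\times F_{\GUE}$ limit law if and only if $L\gg t^{2/3}$ and $t-L\gg t^{1/2}$. This covers hard shocks, shocks of every intermediate strength, and shocks of vanishing strength. In the same range, the second class particle converges to a difference of independent Tracy--Widom variables. For arbitrary initial data, we show that the height at a macroscopic shock is within $O(\log^3t)$ of a minimum of independent variables, one for each incoming characteristic. In particular, a shock between two flat regions has an $F_{\GOE}\times F_{\GOE}$ limit law. The proofs rest on an approximate envelope property, from which we deduce that the height function for step initial data depends only on the clocks in a tube of width $O(t^{2/3})$.
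\end{abstract}

\section{Introduction}

In ASEP on $\Z$, particles jump one step to the right at rate $p$ and one step to the left at rate $q$, and jumps to occupied sites are suppressed. We fix $0\le q<p$ and choose the unit of time so that
\[p-q=1.\]
The case $q=0$ is TASEP. The macroscopic density solves the Burgers equation, and a shock forms where characteristics of different slopes meet. For Bernoulli initial data the shock has Gaussian fluctuations \cite{FF}. For deterministic initial data one expects each characteristic to carry its own Kardar--Parisi--Zhang (KPZ) fluctuations, so that the limit law is a product. Ferrari and Nejjar \cite{FN15} proved this for TASEP, using last passage percolation. For $q>0$, Nejjar \cite{N21} proved it for a family of \emph{hard} shocks, where the density jumps from $0$ to $1$. Here we treat shocks of any strength, and general initial data.

We begin with the initial data of \cite{FN15,N21}. For an integer $L=L(t)$ with $0\le L<t$, let
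\begin{equation}\label{IC}
x_n(0)=\begin{cases}-n-L,& n\ge1,\\ -n,&-L\le n\le0,\end{cases}
\end{equation}
and put $x_n\equiv+\infty$ for $n<-L$. At time $t$ the density jumps from $\rho_-$ to $\rho_+$ at the origin, the particle there has label close to $M$, and this label fluctuates on the scale $S$, where
\[
\rho_\pm=\frac12\Big(1\pm\frac Lt\Big),\qquad M=\rho_-^2t,\qquad S=(\rho_-\rho_+)^{2/3}t^{1/3}.
\]
We write $X(t)$ for the position of a second class particle which is put at the origin at time $0$, in place of whatever was there. The Tracy--Widom distribution functions are denoted by $F_{\GUE}$ and $F_{\GOE}$, and convergence in distribution by $\Rightarrow$. Limits are taken as $t\to\infty$ unless stated otherwise.

\begin{thm}\label{T1}
Consider ASEP with initial data \eqref{IC}, and the condition
\begin{equation}\label{range}
L/t^{2/3}\to\infty\quad\text{and}\quad (t-L)/t^{1/2}\to\infty.
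\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{range} holds, then for all real $\lambda=\lambda(t)$ and $\xi=\xi(t)$ with $\xi=o(\sqrt{t/S})$,
\begin{equation}\label{product}
\Pb\big(x_{\lfloor M+\lambda S\rfloor}(t)\ge-\xi S\big)-F_{\GUE}(\rho_-\xi-\lambda)\,F_{\GUE}(\rho_+\xi-\lambda)\to0.
\end{equation}
\item[(b)] If \eqref{range} holds, then $(\rho_+-\rho_-)X(t)/S\Rightarrow G_1-G_2$, where $G_1,G_2$ are independent with law $F_{\GUE}$.
\item[(c)] Conversely, if \eqref{product} holds for $\xi=0$ and every fixed $\lambda\in\R$, then \eqref{range} holds.
\end{enumerate}
\end{thm}

For $L=\lfloor t-2t^{(1+\nu)/2}\rfloor$ we have $M=t^\nu+o(1)$, $S\sim t^{\nu/3}$ and $\rho_-\sim t^{(\nu-1)/2}$. Taking $\xi$ fixed in \eqref{product} gives the limit $F_{\GUE}(-\lambda)F_{\GUE}(\xi-\lambda)$. Taking $\xi=s/\rho_-$ with $s\ne0$ gives $F_{\GUE}(s-\lambda)\mathbf 1_{\{s>0\}}$. These are the two statements of \cite[Theorem 2]{N21}, proved there for $\nu<3/7$. Theorem \ref{T1} gives them for all $\nu\in(0,1)$. It also allows $M$ to diverge arbitrarily slowly, and $L/t$ to have any limit in $[0,1]$.

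For general initial data we use height functions. A height function is a map $h:\Z\to\Z$ with increments $\pm1$. It encodes the configuration $\eta\in\{0,1\}^\Z$ through $h(x+1)-h(x)=1-2\eta(x)$. A jump from $x-1$ to $x$ raises $h(x)$ by $2$, and the reverse jump lowers it by $2$. Let $h(x,t)$ be the evolution of $h_0$. The step initial data $h_0(x)=|x|$ have the limit shape
\[
m(x,t)=\frac{t^2+x^2}{2t}\quad\text{for }|x|\le t,\qquad m(x,t)=|x|\quad\text{for }|x|>t.
\]
Given $h_0$ and $(x,t)$, define
\[
\Phi(y)=h_0(y)+m(x-y,t)\quad(y\in\Z,\ |y-x|\le t),\qquad
\mathcal M=\{y:\Phi(y)\le\min\Phi+t^{1/3}\log^2t\}.
\]
By the Hopf--Lax formula, the characteristics arriving at $(x,t)$ start at the minimizers of $\Phi$. At a shock, $\mathcal M$ typically splits into distant pieces. For a finite interval $I\subset\Z$, let $h^I$ be the evolution, with the same clocks as $h$, of
\[
h^I_0(z)=\min_{y\in I}\big(h_0(y)+|z-y|\big).
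\]
Thus $h_0^I=h_0$ on $I$, with only particles to the left and only holes to the right.

\begin{thm}\label{T2}
There is a constant $C$, depending only on $p$, with the following property. Let $h_0$ be any height function, $t\ge2$, $x\in\Z$ and $\beta\in(0,1]$. Let $I_1,\dots,I_k\subset[x-t,x+t]$ be intervals of integers which cover $\mathcal M$ and have mutual distances at least $\beta t$. Then, on an extension of the probability space, there are independent random variables $H_1,\dots,H_k$ such that $H_i$ has the law of $h^{I_i}(x,t)$ and, with probability at least $1-C/t$,
\[
\big|h(x,t)-\min_iH_i\big|+\max_i\big|h^{I_i}(x,t)-H_i\big|\le C\beta^{-1}\log^3t.
\]
\end{thm}

The error is $o(t^{1/3})$ as soon as $\beta\gg t^{-1/3}\log^3t$. When the initial data have a scaling limit near each minimizer, the factors can be identified. Recall that functions $\varphi_t$ \emph{epi-converge} to $\varphi$ if, for every $u$, we have $\liminf\varphi_t(u_t)\ge\varphi(u)$ for all $u_t\to u$, and $\varphi_t(u_t)\to\varphi(u)$ for some $u_t\to u$. Functions on $\Z$ are interpolated linearly.

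\begin{thm}\label{T3}
Fix distinct $v_1,\dots,v_k\in(-1,1)$ and $\varepsilon>0$. Let $h_0$, $x\in\Z$ and $a\in\R$ depend on $t$, and put $y_i=x-v_it$ and $\chi_i=(1-v_i^2)/4$. Assume that
\begin{enumerate}
\item[(i)] $t^{-1/3}(\Phi(y)-a)\ge\varepsilon\,(t^{-2/3}\min_i|y-y_i|)^{\varepsilon}-1/\varepsilon$ for all $|y-x|\le t$ and all large $t$;
\item[(ii)] for each $i$, the function $u\mapsto t^{-1/3}\big(\Phi(y_i+2\chi_i^{1/3}t^{2/3}u)-a\big)$ epi-converges to a function $\varphi_i:\R\to(-\infty,\infty]$ with $\varphi_i\not\equiv\infty$.
\end{enumerate}
Then, with independent stationary Airy$_2$ processes $\mathcal A_1,\dots,\mathcal A_k$,
\[
\frac{a-h(x,t)}{t^{1/3}}\Rightarrow\max_{1\le i\le k}\ \sup_{u\in\R}\big(2\chi_i^{2/3}\mathcal A_i(u)-\varphi_i(u)\big).
\]
\end{thm}

\begin{cor}\label{GOE}
Fix $0<\rho_-<\rho_+<1$ and put $v_\pm=1-2\rho_\pm$, $\chi_\pm=\rho_\pm(1-\rho_\pm)$, $V=1-\rho_--\rho_+$. Suppose that $h_0(y)-\min(v_-y,v_+y)$ is bounded. Then for all $\xi,s\in\R$,
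\[
\Pb\Big(h(\lfloor Vt+\xi t^{1/3}\rfloor,t)\ge\frac{1+v_-v_+}2\,t-st^{1/3}\Big)\to
F_{\GOE}\bigg(\frac{s+v_-\xi}{2^{1/3}\chi_-^{2/3}}\bigg)F_{\GOE}\bigg(\frac{s+v_+\xi}{2^{1/3}\chi_+^{2/3}}\bigg).
\]
Moreover, with $G_-,G_+$ independent of law $F_{\GOE}$,
\[
\frac{X(t)-Vt}{t^{1/3}}\Rightarrow\frac{\chi_-^{2/3}G_--\chi_+^{2/3}G_+}{2^{2/3}(\rho_+-\rho_-)}.
\]
\end{cor}

\subsection{Comparison with earlier results}

For TASEP, \eqref{product} with $L$ proportional to $t$ is due to \cite{FN15}, and the second class particle was studied under several scalings in \cite{BF}. The TASEP case of Corollary \ref{GOE} is due to \cite{N18,FGN}. See \cite{QR} for soft shocks and \cite{FN20} for three merging characteristics. These works use exact variational or determinantal formulas for TASEP. For $q>0$, the results closest to ours are \cite{N21} and its companion \cite{N20} on the second class particle. Both concern hard shocks.

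Aggarwal, Corwin and Hegde \cite{ACH1,ACH2} proved that ASEP converges to the directed landscape and to the KPZ fixed point. Their scaling window has width $O(t^{2/3})$ around one characteristic. It contains the critical case $L=O(t^{2/3})$, but not two characteristics of different slopes. They also obtain a decoupling of height functions in an iterated limit, for densities that differ by order $t^{-1/3}$. For fixed distinct densities, decoupling of height functions was proved for TASEP in \cite{FG}. We use \cite{ACH1} for Theorem \ref{T3} and Corollary \ref{GOE}, and this is why the directions $v_i$ are fixed there. Theorems \ref{T1} and \ref{T2} need only one-point results for step initial data.

\subsection{Graphical construction}

Attach to each $x\in\Z$ two independent Poisson clocks on the time axis $\R$, of rates $p$ and $q$. When they ring we replace $h(x)$ by
\begin{equation}\label{update}
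\min\{h(x-1),h(x+1)\}+1,\qquad\text{respectively}\qquad\max\{h(x-1),h(x+1)\}-1.
\end{equation}
In a bounded time interval, there are infinitely many sites in each direction at which no clock rings. These \emph{silent} sites cut the dynamics into finite systems. Using the same clocks for all initial data is the basic coupling. It preserves the pointwise order of configurations. By \eqref{update} it also preserves the order of height functions and commutes with adding constants.

Let $W(y,s;x,t)$ be the height at $(x,t)$ of the process started from $|\cdot-y|$ at time $s$. Its law depends only on $|x-y|$ and $t-s$. We have
\begin{equation}\label{sub}
h(x,t)\le h(y,s)+W(y,s;x,t),\qquad W(y,s;x,t)\ge|x-y|.
\end{equation}
The first inequality holds since $h(\cdot,s)\le h(y,s)+|\cdot-y|$, and it shows that $W$ is subadditive. The second holds since no update lowers $|\cdot-y|$. A disagreement between two height functions advances by one site only when a clock rings there. Hence, if $h_0=\tilde h_0$ on $[x-R,x+R]$, then
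\begin{equation}\label{speed}
\Pb\big(h(x,t)\ne\tilde h(x,t)\big)\le2\,\Pb\big(\mathrm{Poisson}((p+q)t)\ge R\big).
\end{equation}

To \emph{resample} a family of clocks $\omega$ in a deterministic Borel subset of $\Z\times\R$ means to replace the rings in that set by those of an independent family. If $\omega'$ is the result, then $(\omega,\omega')$ and $(\omega',\omega)$ have the same law. We write $W'$ for $W$ computed from $\omega'$.

The constants $c,C>0$ depend only on $p$ and may change from line to line. The symbols $O_{\Pb}$ and $o_{\Pb}$ refer to tightness and to convergence in probability.

\subsection{Method of proof}

In TASEP, the evolution of $\min(f_0,g_0)$ is the minimum of the two evolutions \cite{Sep}. For $q>0$ only an inequality holds, and \cite{N21} obtains the matching bound from mixing times. We show instead that, when $f_0-g_0$ is monotone, the defect has exponential tails uniformly in time. Moreover, it vanishes with high probability wherever the two evolutions are far apart. The proof compares a process on the labels of second class particles with a blocking measure. This device is due to Bal\'azs and Sepp\"al\"ainen \cite{BS}, and related overtaking estimates are used in \cite{ACH2}. Iterating the estimate gives a variational formula with error $O(\log^2t)$.

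The other task is to prove independence without geodesics. We use a second step initial condition as a barrier. Its height is chosen low enough to shield a half-plane from the clocks outside, and high enough to have no effect at the observation point. This shows that $W(y,0;x,t)$ is unchanged, with high probability, when the clocks outside a tube of width $O(t^{2/3})$ are resampled. Other bounds on the spread of discrepancies at the KPZ scale appear in \cite{ACH2,ACS}. As in \cite{FN15,N21}, slow decorrelation \cite{Fer,CFP} then separates the characteristics. For Theorem \ref{T2} we replace slow decorrelation by an argument over dyadic time scales.

\subsection{Outline}

Section \ref{secstep} collects the estimates for step initial data. Section \ref{secenv} proves the approximate envelope property, and Section \ref{secloc} the localization in tubes. Section \ref{secind} deduces asymptotic independence. The main results are proved in Section \ref{secproofs}.

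\section{Estimates for step initial data}\label{secstep}

The function $m$ is homogeneous of degree one. In $x$ it is convex, continuously differentiable and $1$-Lipschitz, with second derivative $t^{-1}\mathbf 1_{\{|x|<t\}}$. Consequently
\begin{equation}\label{convex}
\frac{\min(d,t)^2}{2t}\le m(u+d,t)+m(u-d,t)-2m(u,t)\le\frac{d^2}t\qquad(|u|\le t,\ d\ge0).
\end{equation}
The scale of the fluctuations is
\[\sigma(x,t)=2^{-1/3}t^{1/3}(1-x^2/t^2)_+^{2/3}\le t^{1/3}.\]
It is homogeneous of degree $1/3$, and for $t\ge1$ it changes by $O(1)$ when $x$ changes by at most $1$.

We need one-point estimates which are uniform up to the edge of the rarefaction fan. They follow from an identity of Borodin and Olshanski \cite{BO}, which was used to obtain tail bounds inside the fan in \cite{ACG}.

\begin{prop}\label{onept}
(a) For all $x\in\Z$, $t>0$ and $r\ge0$,
\[\Pb\big(|W(0,0;x,t)-m(x,t)|\ge r(1+\sigma(x,t))\big)\le Ce^{-cr}.\]
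(b) If $x=x(t)$ and $\sigma(x,t)\to\infty$, then $(m(x,t)-W(0,0;x,t))/\sigma(x,t)\Rightarrow F_{\GUE}$.
\end{prop}

\begin{proof}
By symmetry let $x\ge0$. Then $W(0,0;x,t)=x+2N$, where $N$ is the number of particles in $[x,\infty)$ at time $t$ when the particles start on the negative integers. Likewise $m(x,t)=x+2\bar n$ with $\bar n=(t-x)_+^2/(4t)$. Writing $\sigma=\sigma(x,t)$, we have $2\bar n\le\sigma^3\le8\bar n$.

\emph{Step 1: reduction to TASEP.} Let $\theta=q/p>0$, and let $N^0$ be the variable $N$ for $q=0$. By \cite[Theorem 10.2]{BO} and its TASEP case, there is a random set $\mathcal Z\subset\Z_{\ge0}$, a discrete Laguerre ensemble depending only on $x$ and $t$, such that $\min\mathcal Z$ has the law of $N^0$ and
\[
\E\prod_{z\ge N}\frac1{1+\theta^{z-n}}=\E\prod_{z\in\mathcal Z}\frac1{1+\theta^{z-n}}\qquad(n\in\R).
\]
For any $U\subset\Z_{\ge0}$ and $k\ge0$,
\[
\mathbf 1_{\{\min U\ge n+k\}}-\frac{\theta^k}{1-\theta}\le\prod_{z\in U}\frac1{1+\theta^{z-n}}\le\mathbf 1_{\{\min U\ge n-k\}}+\theta^k.
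\]
Hence $\Pb(N\ge n+k)\le\Pb(N^0\ge n-k)+C\theta^k$, and the same holds with $N$ and $N^0$ exchanged. Taking $k=r/8$ for (a) and $k=\sqrt\sigma$ for (b), we see that it suffices to treat $N^0$.

\emph{Step 2: random matrix input.} For integers $n\ge1$ we have $\Pb(N^0\ge n)=\Pb(\Lambda_n\le t)$ by \cite{J00}. Here $\Lambda_n$ is the largest eigenvalue of $BB^*$, where $B$ is an $n\times(n+x)$ matrix of independent standard complex Gaussians. Let $\mu(n)=(\sqrt n+\sqrt{n+x})^2$. This function is increasing and concave, with $\mu'(n)=\mu(n)/\sqrt{n(n+x)}$ and $\mu(\bar n)=\max(t,x)$. Theorem 2 of \cite{LR}, with $\varepsilon=w/\sqrt{n(n+x)}$, gives
\begin{equation}\label{LR}
\Pb\big(|\Lambda_n-\mu(n)|\ge w\mu'(n)\big)\le C\exp(-cw^{3/2}n^{-1/2})\qquad(0<w\le n).
\end{equation}
By \cite[Theorem 1.4]{RRV}, as $n\to\infty$ with arbitrary $x=x(n)\ge0$,
\begin{equation}\label{RRV}
(n(n+x))^{1/6}\mu(n)^{-2/3}\big(\Lambda_n-\mu(n)\big)\Rightarrow F_{\GUE}.
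\end{equation}

\emph{Step 3: conclusion.} Let $w\ge4$. For $n=\lceil\bar n+w\rceil$, concavity gives $\mu(n)-t\ge w\mu'(n)$. If $w\le\bar n$ and $n=\lceil\bar n-w/2\rceil$, then $\bar n/2\le n\le\bar n-w/4$, so
\[t-\mu(n)\ge w\mu'(\bar n)/4\ge w\mu'(n)/8.\]
If $w>\bar n$, the event $N^0\le\bar n-w$ is empty. Thus \eqref{LR} yields
\[\Pb(|N^0-\bar n|\ge w)\le C\exp\big(-cw^{3/2}(\bar n+w)^{-1/2}\big).\]
Since $\bar n\le\sigma^3$, this implies (a).

For (b), take $n=\lceil\bar n-s\sigma/2\rceil$ with $s$ fixed. Then $n\sim\bar n\to\infty$ and $t-\mu(n)=(s+o(1))\sigma\mu'(\bar n)/2$. As $\sigma\mu'(\bar n)/2=t^{2/3}(\bar n(\bar n+x))^{-1/6}$, we get $\Pb(N^0\ge n)\to F_{\GUE}(s)$ from \eqref{RRV}.
\end{proof}

The next two statements are needed only for Theorem \ref{T3}. Put
\[Z_t(y)=t^{-1/3}\big(m(y,t)-W(y,0;0,t)\big).\]
The first is the convergence of ASEP to the Airy sheet, with one variable frozen, in our normalization.

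\begin{prop}[\cite{ACH1}]\label{airy}
Fix $v\in(-1,1)$ and let $\chi=(1-v^2)/4$. The process $u\mapsto Z_t(-vt+2\chi^{1/3}t^{2/3}u)$ converges in distribution to $2\chi^{2/3}\mathcal A$, uniformly on compact sets, where $\mathcal A$ is the stationary Airy$_2$ process.
\end{prop}

The second uses an argument familiar from last passage percolation \cite{BSS}.

\begin{lem}\label{block}
Let $t\ge1$ and let $I\subset[-t,t]$ be an interval of integers of length at most $t^{2/3}$. Then $\Pb(\max_IZ_t\ge r)\le Ce^{-cr}$ for $r\ge0$.
\end{lem}

\begin{proof}
Fix $y_0\in I$ and let $y_*$ be the leftmost maximizer of $Z_t$ in $I$. The clocks in $[-t,0]$ are independent of $Z_t$. So, given $Z_t$, Proposition \ref{onept}(a) shows that with probability at least $1/2$,
\[W(2y_0,-t;y_*,0)\le m(2y_0-y_*,t)+Ct^{1/3}.\]
If also $Z_t(y_*)\ge r$, then \eqref{sub} and \eqref{convex} give $W(2y_0,-t;0,t)\le m(2y_0,2t)-(r-C-1)t^{1/3}$. Now apply Proposition \ref{onept}(a) again.
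\end{proof}

\section{An envelope property from blocking measures}\label{secenv}

\begin{prop}\label{env}
Let $f_0,g_0$ be height functions such that $f_0-g_0$ is nondecreasing and takes even values. Let $f,g,h$ be the evolutions of $f_0$, $g_0$ and $\min(f_0,g_0)$ under the basic coupling. For each $t\ge0$ there is a random variable $K\ge0$, with $\Pb(K\ge r)\le Ce^{-cr}$ for all $r\ge0$, such that at time $t$ and at every site
\begin{gather}
0\le\min(f,g)-h\le2K,\label{env1}\\
h=f\ \text{ if }\ g-f\ge2K,\qquad h=g\ \text{ if }\ f-g\ge2K.\label{env2}
\end{gather}
\end{prop}

\begin{proof}
If $f_0-g_0$ never vanishes, then it has constant sign, and the claim holds with $K=0$. So suppose that it vanishes somewhere.

The three configurations satisfy $\eta^f\le\eta^h\le\eta^g$ at time $0$, hence at all times. Call $z$ a discrepancy if $\eta^f(z)=0$ and $\eta^g(z)=1$. With $D=(f-g)/2$, this means that $D(z+1)=D(z)+1$. Give this discrepancy the label $D(z+1)$. The labels form an interval $J\subset\Z$, and each discrepancy keeps its label as it moves. Let $\zeta_s(j)$ be the value of $\eta^h$ at the discrepancy with label $j$ at time $s$. Then $\zeta_0(j)=\mathbf 1_{\{j\ge1\}}$, and
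\begin{equation}\label{count}
\frac{(f-h)(x,t)}2=\sum_{j\in J,\ j\le D(x,t)}\zeta_t(j),\qquad
\frac{(g-h)(x,t)}2=\sum_{j\in J,\ j>D(x,t)}(1-\zeta_t(j)).
\end{equation}
Indeed, these identities hold at time $0$, so they hold at time $t$ at the silent sites. In each of them the two sides have the same increments in $x$.

The configuration $\zeta$ changes only through rings on a bond joining two discrepancies, and such rings do not affect $(f,g)$. We may therefore take these rings from a second, independent family of clocks without changing the law of $(f,g,h)$. Given the trajectory of $(f,g)$, the process $\zeta$ is then an exclusion process on $J$ with rates $p$ and $q$, in which the bond $\{j,j+1\}$ is active exactly while the discrepancies $j$ and $j+1$ are neighbours.

Let $K$ be the least integer $k\ge0$ such that $\zeta_t=\zeta_0$ outside $(-k,k]$. If $q=0$ then $K=0$. Otherwise put $\theta=q/p$, and let $\pi$ be the product measure on $\{0,1\}^J$ with
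\[\pi(\zeta(j)=1)/\pi(\zeta(j)=0)=\theta^{1/2-j}.\]
It is reversible for each bond separately, so it is invariant for the conditioned dynamics. It also has an atom at $\zeta_0$, of mass at least $\prod_{j\in\Z}(1+\theta^{|j-1/2|})^{-1}>0$. Hence the law of $\zeta_t$ is bounded by $C\pi$, and
\[\Pb(K>k)\le C\sum_{j\notin(-k,k]}\theta^{|j-1/2|}\le C\theta^k.\]
The first sum in \eqref{count} is at most $K$ if $D(x,t)\le0$, and it vanishes if $D(x,t)\le-K$. The second is at most $K$ if $D(x,t)\ge0$, and it vanishes if $D(x,t)\ge K$. This proves \eqref{env1} and \eqref{env2}.
\end{proof}

A first consequence is an approximate variational formula.

\begin{prop}\label{var}
For every $h_0$, finite interval $I\subset\Z$, $t\ge0$ and $r\ge0$, with probability at least $1-C|I|e^{-cr}$ we have for all $x$
\[0\le\min_{y\in I}\big(h_0(y)+W(y,0;x,t)\big)-h^I(x,t)\le2r\lceil\log_2|I|\rceil.\]
\end{prop}

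\begin{proof}
Split $I$ into a left half $I'$ and a right half $I''$, so that $h_0^I=\min(h_0^{I'},h_0^{I''})$. Between any two consecutive integers, $h_0^{I'}$ has slope $+1$ or $h_0^{I''}$ has slope $-1$. So $h_0^{I'}-h_0^{I''}$ is nondecreasing. It is even because both functions have the parity of $h_0$. Thus \eqref{env1} applies. Keep splitting until only single points remain, for which $h^{\{y\}}(x,t)=h_0(y)+W(y,0;x,t)$. There are $|I|-1$ splittings, on at most $\lceil\log_2|I|\rceil$ levels. The claim holds if $K\le r$ for each of them.
\end{proof}

A second consequence locates the second class particle.

\begin{lem}\label{second}
Let $h_0$ have a particle at site $0$. Let $f_0=h_0$ on $(-\infty,0]$ and $g_0=h_0$ on $[0,\infty)$, and let each equal $h_0(0)+|\cdot|$ on the other half-line. Then for all $x\in\Z$ and $t,r\ge0$,
\[
\Pb\big((f-g)(x,t)\ge r\big)-Ce^{-cr}\le\Pb(X(t)<x)\le\Pb\big((f-g)(x,t)>-r\big)+Ce^{-cr}.
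\]
\end{lem}

\begin{proof}
Removing the particle at $0$ gives $\tilde h_0=h_0+2\cdot\mathbf 1_{(0,\infty)}$, and $(\tilde h-h)(x,t)=2\cdot\mathbf 1_{\{X(t)<x\}}$. We have $h_0=\min(f_0,g_0)$ and $\tilde h_0=\min(f_0,g_0+2)$. Apply \eqref{env2} to both minima. Outside an event of probability $Ce^{-cr}$, the following holds at $(x,t)$. If $f-g\ge r$, then $h=g$ and $\tilde h=g+2$. If $f-g\le-r$, then $h=\tilde h=f$.
\end{proof}

\section{Localization in a tube}\label{secloc}

We first bound $W$ from above, uniformly along a line.

\begin{lem}\label{chain}
Let $t\ge1$, $|v|\le1$, $z\in\R$ and $\gamma(s)=\lfloor z+vs\rfloor$. Put
\[B(s,s')=W(\gamma(s),s;\gamma(s'),s')-\tfrac12(1+v^2)(s'-s),\qquad\Gamma=\sup_{0\le s\le s'\le t}B(s,s').\]
Then $\Pb(\Gamma\ge rt^{1/3})\le Ce^{-cr}$ for all $r\ge0$.
\end{lem}

\begin{proof}
Choose $J$ with $1\le2^{-J}t<2$, and let $A$ be a large constant. Consider a dyadic subinterval $[s,s']$ of $[0,t]$ of length $\tau=2^{-j}t$, where $0\le j\le J$. Since $m(\gamma(s')-\gamma(s),\tau)\le\frac12(1+v^2)\tau+1$, Proposition \ref{onept}(a) gives
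\[B(s,s')\le1+2(r+Aj)\tau^{1/3}\]
outside an event of probability $Ce^{-c(r+Aj)}$.

During a dyadic interval of generation $J$, the path $\gamma$ visits at most three sites. Let $P$ be the number of rings at these sites in that interval. On every subinterval we have $B\le2+2P$. Since $P$ is Poisson with bounded mean, $P\le r+AJ$ outside an event of probability $Ce^{-(r+AJ)}$.

There are $2^j$ intervals of generation $j$. So for $A$ large, all these bounds hold together with probability at least $1-Ce^{-cr}$. Any $[s,s']\subset[0,t]$ is a concatenation of at most two dyadic intervals of each generation $j\le J$, and of at most two subintervals of intervals of generation $J$. As $B$ is subadditive, we obtain
\[\Gamma\le C\sum_{j=0}^J(1+r+Aj)2^{-j/3}t^{1/3}\le C(1+r)t^{1/3}.\qedhere\]
\end{proof}

The \emph{tube} of radius $d$ around a space-time segment is the set of points at horizontal distance at most $d$ from it.

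\begin{prop}\label{tube}
Let $x,y,d$ be integers with $|x-y|\le t$ and $1\le d\le t$. Obtain $\omega'$ from $\omega$ by resampling in a set disjoint from the tube of radius $d$ around the segment from $(y,0)$ to $(x,t)$. Then
\[\Pb\big(W(y,0;x,t)\ne W'(y,0;x,t)\big)\le C\exp(-cd^2/t^{4/3}).\]
\end{prop}

\begin{proof}
Put $u=x-y$, $v=u/t$ and $\gamma(s)=\lfloor y+d+vs\rfloor$. We can resample first to the right of the tube and then to its left. By reflection symmetry, it is enough to treat the case where $\omega$ and $\omega'$ agree on $\{(z,s):z\le\gamma(s),\ 0\le s\le t\}$. As $\omega$ and $\omega'$ are exchangeable, it is enough to bound the probability that $W(y,0;x,t)>W'(y,0;x,t)$.

\emph{Step 1: the barrier.} Write $m(\cdot)=m(\cdot,t)$ and
\[\Delta=m(u+d)+m(u-d)-2m(u).\]
By \eqref{convex}, $\Delta\ge d^2/(2t)$. We may assume $\Delta\ge32$, since otherwise the bound is trivial. Choose an integer $b$ of the same parity as $d$, with
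\[\big|b-\big(m(u+d)-m(u)-\Delta/2\big)\big|\le1.\]
Let $f_0=|\cdot-y|$ and $g_0=|\cdot-y-d|+b$. Let $f,g,h,K$ be as in Proposition \ref{env} for the clocks $\omega$, and let $f'$ be the evolution of $f_0$ under $\omega'$. Let $\Gamma,\Gamma'$ be the variables of Lemma \ref{chain} for $\gamma$ and the two families of clocks. Let $E$ be the largest of
\[
|W(y,0;x,t)-m(u)|,\quad|W(y+d,0;x,t)-m(u-d)|,\quad|W'(y,0;x+d,t)-m(u+d)|.
\]
With probability at least $1-C\exp(-c\Delta/t^{1/3})$, each of $E,\Gamma,\Gamma',K$ is at most $\Delta/16$. We show that $f(x,t)\le f'(x,t)$ on this event.

\emph{Step 2: the barrier has no effect at $(x,t)$.} We have
\[(g-f)(x,t)\ge b+m(u-d)-m(u)-2E\ge\Delta/2-1-\Delta/8\ge2K.\]
Hence $h(x,t)=f(x,t)$ by \eqref{env2}.

\emph{Step 3: comparison along $\gamma$.} Let $0\le s\le t$. Since $\gamma(0)=y+d$,
\[h(\gamma(s),s)\le g(\gamma(s),s)\le b+\tfrac12(1+v^2)s+\Gamma.\]
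Since $\gamma(t)=x+d$ and $m(u)=\frac12(1+v^2)t$, the inequality \eqref{sub} gives
\begin{align*}
f'(\gamma(s),s)&\ge f'(x+d,t)-W'(\gamma(s),s;\gamma(t),t)\\
&\ge m(u+d)-m(u)+\tfrac12(1+v^2)s-E-\Gamma'.
\end{align*}
Therefore $(f'-h)(\gamma(s),s)\ge\Delta/2-1-3\Delta/16\ge2$. Height functions are $1$-Lipschitz, so $h\le f'$ at the two sites $\gamma(s)$ and $\gamma(s)+1$, at every time $s\in[0,t]$.

\emph{Step 4: comparison to the left of $\gamma$.} We claim that $h(z,s)\le f'(z,s)$ for all $z\le\gamma(s)+1$ and $s\in[0,t]$. This is true at time $0$, and so at all times at a silent site far to the left. Between such a site and $\gamma$ there are finitely many rings. By Step 3, a first violation there would have to come from a ring at some $z<\gamma(s)$. That ring belongs to both $\omega$ and $\omega'$, and just before it $h\le f'$ at $z\pm1$. Since the maps \eqref{update} are monotone, no violation occurs.

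In particular $f(x,t)=h(x,t)\le f'(x,t)$.
\end{proof}

\section{Asymptotic independence}\label{secind}

The first result of this section holds under the weakest possible separation of the starting points.

\begin{prop}\label{indep}
Let $x,y_1,y_2\in\Z$ depend on $t$. Suppose that $\sigma_i:=\sigma(x-y_i,t)\to\infty$ for $i=1,2$, and that $|y_1-y_2|/t^{2/3}\to\infty$. Then the variables
\begin{equation}\label{Y}
Y_i=\big(m(x-y_i,t)-W(y_i,0;x,t)\big)/\sigma_i,\qquad i=1,2,
\end{equation}
converge jointly in distribution to two independent variables of law $F_{\GUE}$.
\end{prop}

\begin{proof}
We may take $x=0$. Put $\alpha=|y_1-y_2|/t^{2/3}$, so that $\alpha\le2t^{1/3}$ for large $t$. Let $\delta=\alpha^{-1/2}$ and $t'=(1-\delta)t$, and let $z_i$ be an integer nearest to $\delta y_i$. Define
\[
U_i=\frac{(1-\delta)m(y_i,t)-W(y_i,0;z_i,t')}{\sigma_i},\qquad
R_i=\frac{\delta m(y_i,t)-W(z_i,t';0,t)}{\sigma_i}.
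\]
By homogeneity, the centerings differ by $O(1)$ from $m(z_i-y_i,t')$ and $m(z_i,\delta t)$. Also $\sigma(z_i-y_i,t')\sim\sigma_i$ and $\sigma(z_i,\delta t)=o(\sigma_i)$. Proposition \ref{onept} gives $Y_i\Rightarrow F_{\GUE}$, $U_i\Rightarrow F_{\GUE}$ and $R_i=o_{\Pb}(1)$.

By \eqref{sub}, $Y_i\ge U_i+R_i$. So $\arctan Y_i-\arctan(U_i+R_i)$ is nonnegative, and its mean tends to $0$. By tightness, $Y_i-U_i=o_{\Pb}(1)$. This is the usual slow decorrelation argument.

The segments from $(y_i,0)$ to $(z_i,t')$ stay at horizontal distance at least $\alpha^{1/2}t^{2/3}-1$ from each other. Their tubes of radius $\lfloor\alpha^{1/2}t^{2/3}/4\rfloor$ are therefore disjoint. Obtain $\omega^i$ by resampling $\omega$ outside the $i$-th tube, using independent new clocks for $i=1,2$. Then $\omega^1$ and $\omega^2$ are independent. By Proposition \ref{tube}, $U_i(\omega)=U_i(\omega^i)$ with probability at least $1-Ce^{-c\alpha}$, which tends to $1$.
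\end{proof}

The second result is quantitative. For $|y|\le t$ and $\beta\in(0,1]$ define the cone
\[\mathcal C_y=\big\{(z,s):0\le s<t,\ |z-y(t-s)/t|<\beta(t-s)/2\big\}.\]

\begin{prop}\label{cone}
Let $t\ge2$, $\beta\in(0,1]$, and let $y$ be an integer with $|y|\le t$. Obtain $\omega'$ by resampling $\omega$ in a set disjoint from $\mathcal C_y$. Then
\[\Pb\big(|W(y,0;0,t)-W'(y,0;0,t)|>C\beta^{-1}\log^3t\big)\le Ct^{-2}.\]
\end{prop}

\begin{proof}
We may assume that $t$ exceeds a constant depending only on $p$. Put $\ell=A\log t$ with a large constant $A$, and
\[\tau_j=2^{-j}t,\qquad t_j=t-\tau_j,\qquad\tau_*=(\ell/\beta)^3,\qquad d_j=\lceil\ell^{1/2}\tau_{j+1}^{2/3}\rceil.\]

\emph{Step 1: a good event.} We require the following for both families of clocks, for all $0\le j\le\log_2t$ and for all integers $z,z'\in[-t^2,t^2]$.
\begin{enumerate}
\item[(G1)] Each of $W(z,t_j;z',t_{j+1})$ and $W(z,t_j;0,t)$ is within $\ell(1+\sigma)$ of $m$, where $m$ and $\sigma$ are evaluated at the corresponding displacement and duration.
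\item[(G2)] $W(z,t_j;0,t)\ge\min_{|w|\le t^2}\big(W(z,t_j;w,t_{j+1})+W(w,t_{j+1};0,t)\big)-\ell^2$.
\item[(G3)] $W(z,t_j;z',t_{j+1})=W'(z,t_j;z',t_{j+1})$ whenever $\tau_j>\tau_*$, $|z-z'|\le\tau_{j+1}$, and the tube of radius $d_j$ around the segment from $(z,t_j)$ to $(z',t_{j+1})$ lies in $\mathcal C_y$.
\end{enumerate}
These are $O(t^4\log t)$ conditions, and for $A$ large each fails with probability at most $Ct^{-7}$. For (G1) this follows from Proposition \ref{onept}(a), and for (G3) from Proposition \ref{tube}. For (G2), condition on the clocks before $t_{j+1}$ and apply \eqref{speed} and Proposition \ref{var}, with $r=\ell$, to the initial data $W(z,t_j;\cdot,t_{j+1})$. From now on we assume that all the conditions hold.

\emph{Step 2: an approximate geodesic.} Let $z_0=y$. As long as $\tau_j>\tau_*$ and $|z_j|\le\tau_j$, let $z_{j+1}$ be a minimizer in (G2) for $z=z_j$ and the clocks $\omega$. Let $J$ be the first index with $\tau_J\le\tau_*$ or $|z_J|>\tau_J$. Then $J\le\log_2t$, and
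\begin{equation}\label{path}
W(y,0;0,t)\ge\sum_{j<J}W(z_j,t_j;z_{j+1},t_{j+1})+W(z_J,t_J;0,t)-J\ell^2.
\end{equation}
Fix $j<J$ and write $\tau=\tau_{j+1}$ and $e=|z_{j+1}-z_j/2|$. Compare the minimizer $z_{j+1}$ with $w=\lfloor z_j/2\rfloor$. By \eqref{convex} and (G1),
\[
\frac{\min(e,\tau)^2}{2\tau}\le m(z_j-z_{j+1},\tau)+m(z_{j+1},\tau)-2m(z_j/2,\tau)\le1+4\ell(1+\tau^{1/3})\le9\ell\tau^{1/3}.
\]
As $\tau\ge\ell^3/2$ and $\ell$ is large, this forces $e\le5\ell^{1/2}\tau^{2/3}$. Equivalently,
\[|z_{j+1}/\tau_{j+1}-z_j/\tau_j|\le5\ell^{1/2}\tau_{j+1}^{-1/3}.\]
Summing the geometric series, we get
\[|z_j/\tau_j-y/t|\le C\ell^{1/2}\tau_*^{-1/3}=C\beta\ell^{-1/2}\qquad(j\le J).\]
For $j<J$ we also have $d_j\le C\beta\ell^{-1/2}\tau_{j+1}$. So every point $(z,s)$ in the tube of radius $d_j$ around the segment from $(z_j,t_j)$ to $(z_{j+1},t_{j+1})$ satisfies $|z-y(t-s)/t|\le C\beta\ell^{-1/2}(t-s)$. Since $\ell$ is large, this tube lies in $\mathcal C_y$.

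\emph{Step 3: changing the clocks.} Replace $W$ by $W'$ on the right side of \eqref{path}. A term of the sum with $|z_j-z_{j+1}|\le\tau_{j+1}$ does not change, by (G3). Any other term of the sum has $\sigma=0$, so it changes by at most $2\ell$, by (G1). By the definition of $J$ we have $\sigma(z_J,\tau_J)\le\ell/\beta$, so $W(z_J,t_J;0,t)$ changes by at most $2\ell(1+\ell/\beta)$. Subadditivity of $W'$ now gives
\[W(y,0;0,t)\ge W'(y,0;0,t)-J(\ell^2+2\ell)-2\ell(1+\ell/\beta).\]
The error is at most $C\beta^{-1}\log^3t$. The same argument applies with $\omega$ and $\omega'$ exchanged.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{T1}]
A height function for \eqref{IC} is $h_0=\min(f_0,g_0)$, where
\[f_0(z)=|z+L|,\qquad g_0(z)=|z-L-1|-1.\]
These functions satisfy the assumptions of Proposition \ref{env}, and they are the functions of Lemma \ref{second}. The number of particles in $[x,\infty)$ at time $t$ is $(h(x,t)-x+L+2)/2$. Therefore
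\begin{equation}\label{dict}
\{x_n(t)\ge x\}=\{h(x,t)\ge x+L+2n\}\qquad(n,x\in\Z).
\end{equation}
Note that $M=(t-L)^2/(4t)$ and $S^3=\rho_+^2M$. So the second condition in \eqref{range} is equivalent to $S\to\infty$.

Suppose that $S\to\infty$, and let $x=o(\sqrt{St})$ be an integer. Then $x=o(t-L)$. Define $Y_1,Y_2$ by \eqref{Y} with $y_1=-L$ and $y_2=L+1$. We have $\sigma_i\sim\sigma(L,t)=2S$, and $Y_i\Rightarrow F_{\GUE}$ by Proposition \ref{onept}(b). Expanding $m$, and using $x^2/t=o(S)$, gives
\begin{equation}\label{expand}
\begin{aligned}
f(x,t)&=x+L+2\big(M-\rho_-x-SY_1\big)+o_{\Pb}(S),\\
g(x,t)&=x+L+2\big(M-\rho_+x-SY_2\big)+o_{\Pb}(S).
\end{aligned}
\end{equation}
By \eqref{env1}, $h(x,t)=\min(f,g)(x,t)+O_{\Pb}(1)$. Take $x=\lceil-\xi S\rceil$. Since $F_{\GUE}$ is uniformly continuous, \eqref{dict} and \eqref{expand} give, uniformly in $\lambda$,
\begin{equation}\label{joint}
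\Pb\big(x_{\lfloor M+\lambda S\rfloor}(t)\ge-\xi S\big)=\Pb\big(Y_1\le\rho_-\xi-\lambda,\ Y_2\le\rho_+\xi-\lambda\big)+o(1).
\end{equation}

(a) By Proposition \ref{indep}, the joint distribution function of $(Y_1,Y_2)$ converges to $F_{\GUE}\times F_{\GUE}$. The convergence is uniform because the limit is continuous. So \eqref{product} follows from \eqref{joint}.

(b) Fix $s\in\R$ and take $x=\lceil sS/(\rho_+-\rho_-)\rceil=\lceil sSt/L\rceil$. This is $o(\sqrt{St})$, because $St/L^2\le t^{4/3}/L^2\to0$. By \eqref{expand},
\[(f-g)(x,t)/(2S)=s-(Y_1-Y_2)+o_{\Pb}(1).\]
Lemma \ref{second} with $r=\sqrt S$ and Proposition \ref{indep} give $\Pb(X(t)<x)\to\Pb(G_1-G_2<s)$.

(c) Suppose that $S\le S_0$ along a subsequence. As $\lambda$ ranges over an interval of length less than $1/S_0$, the label $\lfloor M+\lambda S\rfloor$ takes at most two values. So the probabilities in \eqref{product} with $\xi=0$ cannot converge to the strictly decreasing function $F_{\GUE}(-\lambda)^2$. Hence $S\to\infty$. Now \eqref{product} and \eqref{joint}, with $x=0$, imply
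\begin{equation}\label{both}
\Pb(Y_1>s,\ Y_2>s)\to(1-F_{\GUE}(s))^2\qquad(s\in\R).
\end{equation}

Suppose next that $L=O(t^{2/3})$ along a subsequence. By \eqref{sub}, $\sigma_iY_i\ge\sigma(0,t/2)Y_0+R_i$, where
\[Y_0=\frac{t/4-W(0,t/2;0,t)}{\sigma(0,t/2)},\qquad R_i=m(y_i,t)-t/4-W(y_i,0;0,t/2).\]
Along the subsequence, Proposition \ref{onept} gives $Y_0\Rightarrow F_{\GUE}$ and $R_i=O_{\Pb}(t^{1/3})$. Moreover $Y_0$ is independent of $(R_1,R_2)$, and $\sigma_i/\sigma(0,t/2)\to2^{1/3}$. So \eqref{both} implies that, for some $s_0$ and all $s$,
\[(1-F_{\GUE}(s))^2\ge\tfrac12\big(1-F_{\GUE}(2^{1/3}s+s_0)\big).\]
But $\log(1-F_{\GUE}(s))\sim-\frac43s^{3/2}$ as $s\to\infty$ (see \cite{RRV}), and $2>\sqrt2$. This is a contradiction for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may take $x=0$ and $t$ large. Let $\ell=A\log t$ with $A$ large, and write $\Psi(y)=h_0(y)+W(y,0;0,t)$. By \eqref{speed} and Propositions \ref{var} and \ref{onept}(a), with probability at least $1-C/t$,
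\[
\Big|h(0,t)-\min_{|y|\le t^2}\Psi(y)\Big|\le\ell^2,\qquad|\Psi(y)-\Phi(y)|\le\ell(1+\sigma(y,t))\quad\text{for all }|y|\le t.
\]
Assume these bounds, and let $T=\lfloor t\rfloor$. Since $m(T,t)\le T+1$ and $\sigma(T,t)\le C$, the second inequality in \eqref{sub} gives, for $y>T$,
\[\Psi(y)\ge h_0(y)+y\ge h_0(T)+T\ge\Psi(T)-C\ell.\]
The case $y<-T$ is symmetric. So restricting the minimum to $|y|\le t$ costs at most $C\ell$. The restricted minimum is attained in $\mathcal M$, because $2\ell(1+t^{1/3})<t^{1/3}\log^2t$. Hence
\begin{equation}\label{reduce}
\Big|h(0,t)-\min_i\min_{y\in I_i}\Psi(y)\Big|\le C\ell^2.
\end{equation}

The sets $\bigcup_{y\in I_i}\mathcal C_y$, $1\le i\le k$, are disjoint, because the intervals are at distance at least $\beta t$. Obtain $\omega^i$ by resampling $\omega$ outside the $i$-th set, using independent new clocks for different $i$. Then $\omega^1,\dots,\omega^k$ are independent. Let $H_i$ and $\Psi^i$ be $h^{I_i}(0,t)$ and $\Psi$ computed from $\omega^i$. The $H_i$ are independent and have the required laws. We have $\sum_i|I_i|\le2t+1$. So by Propositions \ref{var} and \ref{cone}, with probability at least $1-C/t$ and for all $i$,
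\[
\Big|h^{I_i}(0,t)-\min_{I_i}\Psi\Big|\le\ell^2,\qquad
\Big|H_i-\min_{I_i}\Psi^i\Big|\le\ell^2,\qquad
\max_{I_i}|\Psi-\Psi^i|\le C\beta^{-1}\log^3t.
\]
Together with \eqref{reduce}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We may take $x=0$. Fix $\delta>0$ smaller than a third of every distance between the points $-1,1,v_1,\dots,v_k$, and let $I_i=[y_i-\delta t,y_i+\delta t]\cap\Z$. By (ii), $\min\Phi\le a+O(t^{1/3})$. By (i), the $I_i$ therefore cover $\mathcal M$ for large $t$. In view of Theorem \ref{T2} with $\beta=\delta$, it suffices to show for each $i$ that
\begin{equation}\label{marg}
t^{-1/3}\big(a-h^{I_i}(0,t)\big)\Rightarrow\sup_{u\in\R}\big(2\chi_i^{2/3}\mathcal A(u)-\varphi_i(u)\big).
\end{equation}
By Proposition \ref{var}, the left side equals $\max_{I_i}Q_t+o_{\Pb}(1)$, where $Q_t(y)=Z_t(y)-t^{-1/3}(\Phi(y)-a)$.

Write $y=y_i+2\chi_i^{1/3}t^{2/3}u$, and let $Q_t^R$ be the maximum of $Q_t$ over $|u|\le R$. Along any sequence of times, Skorokhod's theorem lets us realize the convergence in Proposition \ref{airy} almost surely. Epi-convergence then gives
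\[
\sup_{|u|<R}\big(2\chi_i^{2/3}\mathcal A-\varphi_i\big)\le\liminf Q_t^R\le\limsup Q_t^R\le\sup_{|u|\le R}\big(2\chi_i^{2/3}\mathcal A-\varphi_i\big).
\]
For large $R$ the left side is finite, as $\varphi_i\not\equiv\infty$. To control the rest of $I_i$, cut it into intervals of length $t^{2/3}$. For fixed $s$ and large integers $n$, assumption (i) and Lemma \ref{block} give
\[
\Pb\Big(\max_{y\in I_i,\ |y-y_i|\ge nt^{2/3}}Q_t(y)\ge-s\Big)\le C\sum_{j\ge n}\exp\big(-c(\varepsilon j^\varepsilon-1/\varepsilon-s)\big).
\]
This tends to $0$ as $n\to\infty$, uniformly in large $t$. Letting $R\to\infty$ proves \eqref{marg}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GOE}]
Take $x=\lfloor Vt+\xi t^{1/3}\rfloor$, $a=\frac12(1+v_-v_+)t$ and $y_\pm=x-v_\pm t$. Completing the square gives
\[\Phi(y)-a=\min_\pm\Big(v_\pm\xi t^{1/3}+\frac{(y-y_\pm)^2}{2t}\Big)+O(1).\]
So Theorem \ref{T3} applies with $\varphi_\pm(u)=2\chi_\pm^{2/3}u^2+v_\pm\xi$. By \cite{J03,CQR}, the variable $2^{2/3}\sup_u(\mathcal A(u)-u^2)$ has law $F_{\GOE}$. This proves the first claim.

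For the second claim we may assume that site $0$ is occupied, since this changes $h_0$ by at most $2$. Let $f,g$ be as in Lemma \ref{second}, and let $I_\pm$ be the intervals around $y_\pm$ from the previous proof. For large $t$ we have $I_-\subset(-\infty,0]$, so $f_0=h_0$ on $I_-$. Also $f_0(y)\ge v_-y-O(1)$ for all $y$, so the set $\mathcal M$ for $f_0$ lies in $I_-$. Theorem \ref{T2} with $k=1$ gives $f(x,t)=h^{I_-}(x,t)+o_{\Pb}(t^{1/3})$. In the same way $g(x,t)=h^{I_+}(x,t)+o_{\Pb}(t^{1/3})$. By Theorem \ref{T2} for $h_0$, and by \eqref{marg},
\[
t^{-1/3}(f-g)(x,t)\Rightarrow2(\rho_+-\rho_-)\xi-2^{1/3}\big(\chi_-^{2/3}G_--\chi_+^{2/3}G_+\big).
\]
Lemma \ref{second} with $r=t^{1/6}$ completes the proof.
\end{proof}

\end{document}
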